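\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\epsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\ind}{\mathop{\raise.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-.9ex\hbox{$\smile$}}}}\nolimits}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cl}{cl}
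\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\SOP}{SOP}
\DeclareMathOperator{\NSOP}{NSOP}

\begin{document}

\title{Forking and dividing in and beyond Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant and Terry proved that forking equals dividing for complete types in the Urysohn sphere. We determine how far this theorem extends. We characterize $\SOP_n$, dividing, and forking in Urysohn spaces whose distances need be neither totally ordered nor commutative. Forking equals dividing for complete types if the distances commute or the theory is $\NSOP_4$, and this can fail in the $\NSOP_5$ case. For formulas, the two notions differ over every set in the Urysohn sphere, and they agree in the Urysohn space over a Urysohn monoid exactly when its theory is simple. Finally, we construct an $\NSOP_1$ theory with a stationary independence relation in which a complete type over a model forks, but does not divide, over a submodel. This answers questions of Conant--Terry, Conant--Kruckman, and Kaplan--Ramsey.
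\end{abstract}

\maketitle

\section{Introduction}

The Urysohn sphere $\cU$ is a basic example of a non-simple metric structure in which forking can be computed. In \cite{CT}, Conant and Terry show that $\Th(\cU)$ has $\SOP_n$ for every $n\geq3$. They also describe dividing by means of two distances, $\dmax$ and $d_{\min}$, and deduce that a complete type forks only if it divides. Conant \cite{CoN} extends this description to Urysohn spaces over totally ordered commutative monoids, assuming quantifier elimination, and locates these spaces in the $\SOP_n$-hierarchy. All of them carry a stationary independence relation in the sense of Tent and Ziegler \cite{TZ}. This suggests three ways to strengthen the theorem. The last two are Questions 4.4 and 4.2 of \cite{CT}.
\begin{enumerate}
\item What happens when distances are not totally ordered, or do not commute?
\item Does forking equal dividing for \emph{formulas} in $\Th(\cU)$?
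\item Does forking equal dividing for complete types in \emph{every} theory with a stationary independence relation?
\end{enumerate}

Our first main result characterizes $\SOP_n$, dividing, and forking for distances in an arbitrary distance quantale (Theorems \ref{sop}, \ref{div}, and \ref{fork}). At this level of generality $d_{\min}$ splits into two distances, one governing dividing and the other forking. The two notions agree for complete types if addition is commutative, which recovers the corresponding theorems of \cite{CT} and \cite{CoN}. They also agree whenever the theory is $\NSOP_4$, and here $4$ cannot be replaced by $5$ (Theorems \ref{agree} and \ref{five}).

Our second main result answers (2) negatively, over every base set and with the least possible number of parameters. Moreover, in the setting of \cite{CoN}, forking equals dividing for formulas if and only if the theory is simple (Theorems \ref{sphere} and \ref{monoid}). As in Conant's example for Henson graphs \cite{CoH}, the formulas are disjunctions whose parts have no common witness to dividing.

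Our third main result answers (3) negatively with an $\NSOP_1$ theory (Theorem \ref{nsop}). This is the lowest possible level of the hierarchy, since forking equals dividing in simple theories \cite{Kim}. The closest earlier work is that of Conant and Kruckman \cite{CK}, who found theories where all sets are extension bases but some complete type forks without dividing. Their examples depend on elements that are algebraic but not definable, which a stationary independence relation rules out. In \cite[Section 2.4]{CK} they ask whether the two notions agree for types over \emph{algebraically closed} sets, assuming either that all sets are extension bases or that the theory is $\NSOP_1$. Kaplan and Ramsey \cite[Question 9.19]{KR} ask whether, in an $\NSOP_1$ theory, they agree for types over a model $N$ when the base is a model $M\prec N$. Our example answers these questions negatively as well.

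Section \ref{sec:pre} fixes the setting. Section \ref{sec:ury} treats Urysohn spaces, and Section \ref{sec:sir} contains the $\NSOP_1$ example. We list some remaining questions in Section \ref{sec:q}.

\section{Preliminaries}\label{sec:pre}

\subsection{Model theory}

Theories are complete, and may be classical or continuous. Parameter sets are small subsets of a monster model. We write $A\ind^d_CB$ (resp.\ $A\ind^f_CB$) if $\tp(A/BC)$ does not divide (resp.\ fork) over $C$.

Indiscernible sequences $(B^l)$ are indexed by $\Q$, and $b^l$ is the copy of $b\in B=B^0$ at \textbf{level} $l$. A partial type $\pi(\bar x,B)$ is \textbf{consistent along} $(B^l)$ if $\bigcup_l\pi(\bar x,B^l)$ is satisfiable. The sequence is \textbf{$n$-cyclic} if there are $B_k$, for $k\in\mathbb Z/n\mathbb Z$, with $B_kB_{k+1}\equiv B^0B^1$ for all $k$. The following is standard; for continuous logic see \cite[Proposition 2.3, Theorem 2.7]{CT}.

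\begin{fact}\label{facts}$~$
\begin{enumerate}[$(a)$]
\item $\pi(\bar x,B)$ does not divide over $C$ if and only if it is consistent along every $C$-indiscernible sequence with $B^0=B$.
\item $A\ind^f_CB$ if and only if for all $D\supseteq BC$ there is $A'\equiv_{BC}A$ with $A'\ind^d_CD$.
\item For $n\geq3$, a theory is $\NSOP_n$ if and only if all indiscernible sequences are $n$-cyclic.
\end{enumerate}
\end{fact}

\subsection{Generalized distances}

The following notion of distance, including examples built from words, goes back to Jawhari, Misane, and Pouzet \cite{JMP}.

\begin{definition}
A \textbf{distance quantale} is a complete lattice $V$, with least element $0$, equipped with
\begin{enumerate}[$(i)$]
\item an associative operation $+$, with identity $0$, which distributes over arbitrary infima on both sides, and
\item an order-preserving involution $r\mapsto r^*$ such that $(r+s)^*=s^*+r^*$.
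\end{enumerate}
We set $\infty=\inf\emptyset$ and $\tau(r)=r+r^*+r$. A \textbf{$V$-pseudometric} is a $V$-valued function satisfying $d(x,x)=0$, $d(y,x)=d(x,y)^*$, and $d(x,z)\leq d(x,y)+d(y,z)$. It is a \textbf{$V$-metric} if $d(x,y)=0$ implies $x=y$.
\end{definition}

Addition need not be commutative. It is monotone, so \emph{deleting summands never increases a sum}. We use this constantly.

Consider a graph whose directed edges have lengths in $V$, where an edge of length $r$ may be traversed backward with length $r^*$. The \textbf{path distance} $d'(y,z)$ is the infimum of the lengths of paths from $y$ to $z$. By distributivity, $d'$ is a $V$-pseudometric, and it has the following property.
\begin{itemize}
\item[(P)] If $g(z)\leq g(y)+r$ for every step of length $r$ from $y$ to $z$, then $g(z)\leq g(y)+d'(y,z)$ for all $y,z$.
\end{itemize}
In particular, given two spaces meeting in $C$, the path distance on their union extends both. This is their \textbf{free amalgam}. The distance between points on opposite sides is
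\[
\dmax(b_1,b_2/C)=\inf_{c\in C}\big(d(b_1,c)+d(c,b_2)\big).
\]

\begin{definition}
A theory is \textbf{$V$-Urysohn} if its monster model $\U$ carries a $V$-metric such that every small $V$-metric space embeds in $\U$, and two small tuples have the same type if and only if they are isometric.
\end{definition}

In this case, any small $V$-pseudometric space containing $A\subset\U$ can be realized in $\U$ over $A$, after identifying points at distance $0$.

\begin{example}\label{ex}$~$
\begin{enumerate}
\item $\Th(\cU)$ is $V$-Urysohn for $V=[0,1]$, with truncated addition and $r^*=r$.
\item A \emph{Urysohn monoid} \cite{CoN} is a countable, totally ordered, commutative monoid $\cR=(R,+,\leq,0)$ with least element $0$, whose Urysohn space $\cU_\cR$ eliminates quantifiers in the language $\{d(x,y)\leq r:r\in R\}$. By \cite[Section 2.2]{CoN}, $\Th(\cU_\cR)$ is $V$-Urysohn for a totally ordered commutative $V\supseteq R$ (there called $\cR^*$), with trivial involution.
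\item If $V$ is finite, then free amalgamation, followed by identification of points at distance $0$, makes the finite $V$-metric spaces a Fra\"iss\'e class in a finite binary language. The theory of its limit is $V$-Urysohn.
\end{enumerate}
\end{example}

\section{Urysohn spaces}\label{sec:ury}

Fix a $V$-Urysohn theory $T$. Given an indiscernible sequence $(B^l)$ and $b_1,b_2\in B$, we write $\eps(b_1,b_2)=d(b_1^0,b_2^1)$.

\subsection{Classification of $T$}

\begin{theorem}\label{sop}
Given $n\geq2$, $T$ is $\NSOP_{n+1}$ if and only if, for all $r_1,\ldots,r_n\in V$,
\begin{equation}
r_1+\ldots+r_n=\inf_{1\leq i\leq n}\big(r_1+\ldots+r_{i-1}+\tau(r_i)+r_{i+1}+\ldots+r_n\big).\tag{$I_n$}
\end{equation}
\end{theorem}
\begin{proof}
Note that the inequality $\leq$ in $(I_n)$ always holds.

$(\Rightarrow)$: Take points $b_i^l$, for $0\leq i\leq n$ and $l\in\Q$, with an edge of length $r_i$ from $b^l_{i-1}$ to $b^m_i$ whenever $l<m$. The path distance defines an indiscernible sequence. Since this sequence is $(n+1)$-cyclic, the triangle inequality around the cycle gives $d(b_0^1,b_n^0)\leq r_1+\ldots+r_n$. Any path from $b^1_0$ to $b^0_n$ has a downward step, of some length $r_i^*$. Before that step it has steps of lengths $r_1,\ldots,r_i$, in this order, and after it steps of lengths $r_i,\ldots,r_n$. So $d(b_0^1,b_n^0)$ is at least the right side of $(I_n)$.

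$(\Leftarrow)$: Let $(B^l)$ be indiscernible. Given $b_0,\ldots,b_n\in B$, set $r_i=\eps(b_{i-1},b_i)$. For any $l,m\in\Q$ and any $i$, we can start at $b_0^l$, climb to a copy of $b_i$, descend to a very low copy of $b_{i-1}$, and then climb to $b^m_n$. The length of this path is the $i$th term in $(I_n)$. Therefore
\begin{equation}
d(b_0^l,b_n^m)\leq r_1+\ldots+r_n\quad\text{for all }l,m\in\Q.\tag{$\dagger$}
\end{equation}
Now take copies $B_k$ of $B$, for $k\in\mathbb Z/(n+1)\mathbb Z$, and give $B_kB_{k+1}$ the edge lengths of $B^0B^1$. It suffices to show that the length of any path is at least that of an edge with the same endpoints.

Lift the path and the edge to $\bigcup_{l\in\mathbb Z}B^l$, from the same starting point. If the lifts end at the same level, we use the triangle inequality. Otherwise the lifted path changes level by at least $n$. After reversing both, if necessary, we may assume it goes from level $0$ to a level $\geq n$. Cut it at its first visits to levels $1,\ldots,n-1$. Each of the $n$ pieces has length at least the value of $\eps$ on its endpoints, so $(\dagger)$ applies.
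\end{proof}

\subsection{Dividing in $T$}

\begin{definition}
Fix $b_1,b_2\in\U$ and $C\subset\U$. We say $\gamma\in V$ \textbf{bridges} $(b_1,b_2)$ over $C$ if, for all $c\in C$,
\[
d(c,b_2)\leq d(c,b_1)+\gamma\quad\text{and}\quad d(c,b_1)\leq d(c,b_2)+\gamma^*.
\]
Let $\Gamma_n(b_1,b_2/C)$ be the set of sums $\gamma_1+\ldots+\gamma_n$ which bridge $(b_1,b_2)$ over $C$ and satisfy $d(b_1,b_2)\leq\tau(\gamma_1)+\ldots+\tau(\gamma_n)$. Define
\[
d_1(b_1,b_2/C)=\inf\Gamma_1(b_1,b_2/C),\qquad d_\infty(b_1,b_2/C)=\inf\bigcup_{n\geq1}\Gamma_n(b_1,b_2/C).
\]
\end{definition}

We have $d_\infty\leq d_1\leq d$, and exchanging $b_1$ and $b_2$ applies $*$ to both distances. In the Urysohn sphere, $d_1$ is the distance $d_{\min}$ of \cite{CT}.

The \textbf{free sequence} in $B$ over $C$ is obtained by freely amalgamating copies of $BC$ over $C$. It is $C$-indiscernible, with $\eps(b_1,b_2)=\dmax(b_1,b_2/C)$.

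\begin{lemma}\label{seq}$~$
\begin{enumerate}[$(a)$]
\item In any $C$-indiscernible sequence, $\eps(b_1,b_2)\in\Gamma_1(b_1,b_2/C)$ and $\eps(b_1,b_2)\leq\dmax(b_1,b_2/C)$.
\item If $\gamma\in\Gamma_1(b_1,b_2/C)$, then some $C$-indiscernible sequence $(b_1^lb_2^l)$ has $\eps(b_1,b_2)\leq\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$: The triangles $\{c,b_1^0,b_2^1\}$ give the bridging inequalities and the upper bound. The path $b_1^1,b_2^2,b_1^0,b_2^1$ gives $d(b_1,b_2)\leq\tau(\eps(b_1,b_2))$.

Part $(b)$: Take copies $Cb_1^lb_2^l$ of $Cb_1b_2$, and add an edge of length $\gamma$ from $b_1^l$ to $b_2^m$ whenever $l<m$. It suffices to show that the path distance preserves the metric on each copy. For distances from $c\in C$, apply (P) to $g(b_i^l)=d(c,b_i)$ and $g(c')=d(c,c')$, using that $\gamma$ bridges.

Now consider a path from $b_1^l$ to $b_2^l$ without loops. If it meets $C$, or uses a step from some $b^m_1$ to $b_2^m$, then its length is at least $d(b_1,b_2)$. Otherwise its first and last steps go up, with length $\gamma$, and some step in between goes down, with length $\gamma^*$. So its length is at least $\tau(\gamma)\geq d(b_1,b_2)$.
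\end{proof}

\begin{theorem}\label{div}
$A\ind^d_CB$ if and only if, for all $a\in A$ and $b_1,b_2\in B$,
\begin{align}
\dmax(b_1,b_2/C)&\leq d(b_1,a)+d(a,b_2),\label{max}\\
d(a,b_2)&\leq d(a,b_1)+d_1(b_1,b_2/C).\label{min}
\end{align}
\end{theorem}
\begin{proof}
If $b_1$ or $b_2$ is in $C$, then every bridging element is at least $d(b_1,b_2)$, and both conditions are automatic. So we may assume $C\seq B$.

The type $\tp(A/B)$ is consistent along a $C$-indiscernible sequence $(B^l)$ if and only if the distances it prescribes satisfy the triangle inequality. Only triangles $\{a,b_1^l,b_2^m\}$ with $l<m$ are in question, and these require
\begin{gather*}
\eps(b_1,b_2)\leq d(b_1,a)+d(a,b_2),\\
d(a,b_2)\leq d(a,b_1)+\eps(b_1,b_2),\qquad d(a,b_1)\leq d(a,b_2)+\eps(b_1,b_2)^*.
\end{gather*}
By Lemma \ref{seq}$(a)$, these follow from \eqref{max} and \eqref{min}. Conversely, suppose $A\ind^d_CB$. The free sequence gives \eqref{max}. Lemma \ref{seq}$(b)$ gives $d(a,b_2)\leq d(a,b_1)+\gamma$ for all $\gamma\in\Gamma_1(b_1,b_2/C)$, and \eqref{min} follows by distributivity.
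\end{proof}

\subsection{Forking in $T$}

\begin{lemma}\label{chain}
Suppose $\gamma_1,\ldots,\gamma_n$ witness $\gamma_1+\ldots+\gamma_n\in\Gamma_n(b_1,b_2/C)$. Then there are $e_0,\ldots,e_n\in\U$ such that $e_0=b_1$, $e_n=b_2$, and $\gamma_i\in\Gamma_1(e_{i-1},e_i/C)$ for all $i$.
\end{lemma}
\begin{proof}
Assume $n\geq2$. Let $e_0=b_1$ and $e_n=b_2$, and let the other $e_i$ be new points. For $c,c'\in C$, set $g_c(c')=d(c,c')$ and
\[
g_c(e_i)=\inf\{d(c,b_1)+\gamma_1+\ldots+\gamma_i,\ \ d(c,b_2)+\gamma_n^*+\ldots+\gamma_{i+1}^*\}.
\]
Since the sum bridges, $g_c$ agrees with $d(c,\cdot)$ on $Cb_1b_2$. By distributivity,
\begin{gather}
g_c(e_i)\leq g_c(e_{i-1})+\gamma_i,\qquad g_c(e_{i-1})\leq g_c(e_i)+\gamma_i^*,\label{lip}\\
g_c(e_i)\leq d(c,c')+g_{c'}(e_i),\qquad d(c,c')\leq g_c(e_i)+g_{c'}(e_i)^*.\notag
\end{gather}
In the last inequality, the right side is an infimum of four terms. The two mixed terms are handled by the bridging inequalities for the whole sum.

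To $Cb_1b_2$ add edges of length $g_c(e_i)$ from $c$ to $e_i$, and edges of length $\tau(\gamma_i)$ from $e_{i-1}$ to $e_i$. Let $d'$ be the path distance. By (P), $d'(c,\cdot)=g_c$ for all $c\in C$. A path from $b_1$ to $b_2$ either meets $C$, or uses the original edge from $b_1$ to $b_2$, or has steps of lengths $\tau(\gamma_1),\ldots,\tau(\gamma_n)$ in this order. So $d'(b_1,b_2)=d(b_1,b_2)$, and we may realize the $e_i$ over $Cb_1b_2$. Then $d(e_{i-1},e_i)\leq\tau(\gamma_i)$, and $\gamma_i$ bridges $(e_{i-1},e_i)$ by \eqref{lip}.
\end{proof}

The extension used below is modeled on the function $U(a)$ of \cite{CT}.

\begin{theorem}\label{fork}
$A\ind^f_CB$ if and only if, for all $a\in A$ and $b_1,b_2\in B$, we have \eqref{max} and
\begin{equation}
d(a,b_2)\leq d(a,b_1)+d_\infty(b_1,b_2/C).\label{inf}
\end{equation}
\end{theorem}
\begin{proof}
As before, we may assume $C\seq B$.

$(\Rightarrow)$: Condition \eqref{max} follows from Theorem \ref{div}. Given $\gamma\in\Gamma_n(b_1,b_2/C)$, take $e_0,\ldots,e_n$ as in Lemma \ref{chain}, and $a'\equiv_Ba$ with $a'\ind^d_CBe_0\ldots e_n$. Applying \eqref{min} $n$ times yields $d(a,b_2)\leq d(a,b_1)+\gamma$.

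$(\Leftarrow)$: Write $\delta(e,e')=d_\infty(e,e'/C)$. The sum of an element of $\Gamma_n(e,e'/C)$ and an element of $\Gamma_m(e',e''/C)$ lies in $\Gamma_{n+m}(e,e''/C)$. So $\delta$ is a $V$-pseudometric on $\U$. Also $d(c,e')\leq d(c,e)+\delta(e,e')$ for $c\in C$, and hence
\begin{equation}
\dmax(e,e'/C)\leq\delta(e,b)+\dmax(b,b'/C)+\delta(b',e')\label{maxlip}
\end{equation}
for all $e,e',b,b'$. Fix $D\supseteq B$. For $a\in A$ and $e\in D$, define
\[
f_a(e)=\inf_{b\in B}\big(d(a,b)+\delta(b,e)\big).
\]
By \eqref{inf}, $f_a$ agrees with $d(a,\cdot)$ on $B$. For $a,a'\in A$ and $e,e'\in D$, we have:
\begin{enumerate}[$(i)$]
\item $f_a(e')\leq f_a(e)+\delta(e,e')$, where $\delta(e,e')\leq d_1(e,e'/C)\leq d(e,e')$;
\item $d(e,e')\leq\dmax(e,e'/C)\leq f_a(e)^*+f_a(e')$, by \eqref{maxlip} and \eqref{max};
\item $f_a(e)\leq d(a,a')+f_{a'}(e)$;
\item $d(a,a')\leq f_a(e)+f_{a'}(e)^*$, since \eqref{inf} gives, for all $b,b'\in B$,
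\[
d(a,a')\leq d(a,b)+\delta(b,e)+\delta(e,b')+d(b',a').
\]
\end{enumerate}
These include all triangle inequalities needed to realize a copy $A'\equiv_BA$ whose distances to $D$ are given by the $f_a$. By $(i)$, $(ii)$, and Theorem \ref{div}, $A'\ind^d_CD$.
\end{proof}

\subsection{Comparing forking and dividing for complete types}

\begin{theorem}\label{agree}
If $+$ is commutative, or if $T$ is $\NSOP_4$, then $\ind^f=\ind^d$.
\end{theorem}
\begin{proof}
In the commutative case $\tau$ is additive, so $\Gamma_n=\Gamma_1$ and $d_\infty=d_1$.

Now assume $(I_3)$, and suppose $a\ind^d_Cb_1b_2$. Let $r=d(a,b_1)$. We show, by induction on $n$, that $d(a,b_2)\leq r+\gamma$ for all $\gamma=\gamma_1+\ldots+\gamma_n\in\Gamma_n(b_1,b_2/C)$. The case $n=1$ is \eqref{min}. For $n\geq2$, let $\sigma=\gamma_1+\ldots+\gamma_{n-2}$. By $(I_3)$, $r+\gamma$ is the infimum of
\[
\tau(r+\sigma)+\gamma_{n-1}+\gamma_n,\quad r+\sigma+\big(\tau(\gamma_{n-1})+\gamma_n\big),\quad r+\sigma+\big(\gamma_{n-1}+\tau(\gamma_n)\big).
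\]
So it suffices to bound $d(a,b_2)$ by each of these terms.

The first term is at least $\tau(r)+\gamma$. Since $\gamma$ bridges, \eqref{max} gives
\[
d(b_1,b_2)\leq\dmax(b_1,b_1/C)+\gamma\leq r^*+r+\gamma,
\]
and so $d(a,b_2)\leq\tau(r)+\gamma$. In the other two terms, the bracketed element $\eta$ satisfies $\eta\geq\gamma_{n-1}+\gamma_n$ and $\tau(\eta)\geq\tau(\gamma_{n-1})+\tau(\gamma_n)$. Thus $\sigma+\eta\in\Gamma_{n-1}(b_1,b_2/C)$, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{five}
There is a finite $V$ such that the $V$-Urysohn theory of Example \ref{ex}$(3)$ is $\NSOP_5$ and, over every set $C$, some complete type forks but does not divide.
\end{theorem}
\begin{proof}
Consider words in the letters $\alpha,\beta,\rho$, and write $w^*$ for the reverse of $w$. Subwords need not be contiguous. Let $L_1$ be the set of subwords of $\rho\alpha\beta$, and let $L_2$ be the set of subwords of the words $\alpha\beta^k\alpha^m\beta$, for $k,m\geq0$.

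A \emph{test} is a triple $(u,L,v)$, where $u,v$ are words and $L\in\{L_1,L_1^*,L_2,L_2^*\}$. A word $w$ \emph{passes} it if $uwv\in L$. For a set of words $X$, let $[X]$ be the set of tests passed by some member of $X$. Let $V$ consist of the sets $[X]$, ordered by reverse inclusion, with $[X]+[Y]=[XY]$ and $[X]^*=[X^*]$.

These operations are well defined. For example, $(u,L,v)\in[XY]$ if and only if $(u,L,yv)\in[X]$ for some $y\in Y$. Infima are unions, and the empty word gives the least element because each $L$ is closed under subwords. So $V$ is a distance quantale. It is finite because the four languages are regular.

To check $(I_4)$, suppose $uw_1w_2w_3w_4v\in L$. It suffices to find $i$ such that the word stays in $L$ when $w_i$ is replaced by $w_iw_i^*w_i$. This is trivial if some $w_i$ is empty. Otherwise, up to reversal, $L=L_2$ and $w_2w_3$ lies within the middle part $\beta^k\alpha^m$. Then $w_2$ lies in the block $\beta^k$, or $w_3$ lies in the block $\alpha^m$, and that word can be tripled. So the theory is $\NSOP_5$.

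Choose $b_1,b_2$ at distance $\infty$ from all points of $C$, with $d(b_1,b_2)=[\alpha^3\beta^3]$. Every element of $V$ bridges $(b_1,b_2)$, and so $d_\infty(b_1,b_2/C)\leq[\alpha\beta]$. Choose $a$ at distance $\infty$ from all points of $C$, with
\[
d(a,b_1)=[\rho],\qquad d(a,b_2)=[\rho]+d_1(b_1,b_2/C).
\]
Since $[\rho\rho]=\infty$ and $d_1\leq d$, the triangle inequalities hold, and $a\ind^d_Cb_1b_2$ by Theorem \ref{div}.

Suppose $a\ind^f_Cb_1b_2$. Then $d(a,b_2)\leq[\rho\alpha\beta]$ by Theorem \ref{fork}. So there are $[X]\in\Gamma_1(b_1,b_2/C)$ and $w\in X$ with $\rho w\in L_1$. Then $ww^*w$ is a subword of $\alpha\beta\beta\alpha\alpha\beta$, and so lies in $L_2$. Since $[\alpha^3\beta^3]\leq\tau([X])$, it follows that $\alpha^3\beta^3\in L_2$, which is false.
\end{proof}

\subsection{Forking and dividing for formulas}

\begin{lemma}\label{either}
Assume $V$ is totally ordered and commutative, with trivial involution. Fix $r,s\in V$ and $Z\seq V$. Suppose $\dmax(b_1,b_1/C)\leq2s$, that $s+d(b_1,b_2)\in Z$, and that $s+t\in Z$ for all $t>r$. Then the condition
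\begin{equation}
d(x,b_2)\leq r,\quad\text{or}\quad d(x,b_1)\leq s\text{ and }d(x,b_2)\in Z\tag{$\ddagger$}
\end{equation}
can be satisfied simultaneously at all levels in $(-1,1)$ of any $C$-indiscernible sequence $(b_1^lb_2^l)$.
\end{lemma}
\begin{proof}
If $\eps(b_1,b_2)\leq r$, take $x=b_1^{-1}$. If $\eps(b_2,b_1)\leq r$, take $x=b_1^1$. Suppose both values exceed $r$. The points $b_1^l$ are within $2s$ of each other, so we may add a point $x$ at distance $s$ from all of them. Amalgamate freely with the rest of the sequence. Then, for all $m$,
\[
d(x,b_2^m)=s+\min\{d(b_1,b_2),\eps(b_1,b_2),\eps(b_2,b_1)\}\in Z.\qedhere
\]
\end{proof}

\begin{theorem}\label{sphere}
In $\Th(\cU)$, fix any set $C$, and let $b_1,b_2$ be at distance $1$ from each other and from all points of $C$. Then
\[
\min\Big\{d(x,b_2)\dotminus\tfrac25,\ \max\big\{d(x,b_1)\dotminus\tfrac35,\ 1-d(x,b_2)\big\}\Big\}
\]
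forks, but does not divide, over $C$.
\end{theorem}
\begin{proof}
The first term of the minimum divides along the free sequence, since $\frac25+\frac25<1$. By Lemma \ref{seq}$(b)$, there is a $C$-indiscernible sequence with $\eps(b_1,b_2)\leq\frac13$. The second term divides along it, since $\frac35+\frac13<1$. So the formula forks. Its zero set is $(\ddagger)$ with $r=\frac25$, $s=\frac35$, and $Z=\{1\}$. By Lemma \ref{either}, it does not divide.
\end{proof}

\begin{remark}\label{univ}
Suppose some $C$-indiscernible sequence $(B^l)$ has the property that every complete type over $BC$ consistent along it does not fork over $C$. Then forking and dividing over $C$ agree for formulas with parameters in $BC$. Indeed, a nondividing formula is consistent along $(B^l)$, and so, by Ramsey's theorem and compactness, is some completion of it.

By Theorem \ref{fork}, the free sequence has this property when $B$ is a singleton. So two parameters outside $C$ are necessary in Theorem \ref{sphere}.
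\end{remark}

\begin{theorem}\label{monoid}
Let $\cR$ be a Urysohn monoid, and let $C$ be any nonempty set in a model of $\Th(\cU_\cR)$. Then forking and dividing over $C$ agree for formulas if and only if $\Th(\cU_\cR)$ is simple.
\end{theorem}
\begin{proof}
The reverse direction is Kim's theorem \cite{Kim}. Assume the theory is not simple. By \cite[Theorem A]{CoN}, there are $r_0\leq s_0$ in $R$ with $w:=r_0+s_0<2r_0+s_0$.

For $u\leq w$ in $R$, we claim that $\{t\in V:u+t\leq w\}$ has a largest element, which lies in $R$. By free amalgamation, this is the set of values $d(y,z)$ for which $\forall x\,(d(x,y)\leq u\to d(x,z)\leq w)$ holds. By quantifier elimination, it is a Boolean combination of finitely many intervals $[0,t]$ with $t\in R$. It is also a nonempty proper initial segment of $V$, so it is one of these intervals.

Let $s$ be largest with $r_0+s\leq w$, and then let $r$ be largest with $s+r\leq w$. We have $s\geq s_0$ and $r\geq r_0$. Also $r_0+r\leq s+r\leq w$, and so $r\leq s$. Altogether,
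\[
r\leq s,\qquad r+s=w<2r+s,\qquad s+t>w\text{ for all }t>r.
\]
Fix $c\in C$. Choose $b_1,b_2$, freely amalgamated with $C$ over $c$, such that $d(c,b_1)=s$, $d(c,b_2)=w$, and $d(b_1,b_2)=2r$. With $Z=\{t:t>w\}$, condition $(\ddagger)$ is a first-order formula, and it does not divide over $C$ by Lemma \ref{either}.

Its first disjunct divides along the free sequence, since $\dmax(b_2,b_2/C)=2w>w\geq2r$. Its second disjunct divides by Lemma \ref{seq}$(b)$, since $r\in\Gamma_1(b_1,b_2/C)$ and $s+r=w$. So the formula forks.
\end{proof}

Theorem \ref{monoid} does not extend to all distance quantales.

\begin{example}\label{directed}
Let $V=\{(0,0)\}\cup\{1,2,3\}^2$, with coordinatewise order, coordinatewise addition truncated at $3$, and $(i,j)^*=(j,i)$. Then $(I_2)$ fails for $r_1=r_2=(1,3)$, so $T$ has $\SOP_3$ and is not simple. We show that forking equals dividing for formulas.

Fix $B$ disjoint from $C$. Let $\lambda(b_1,b_2)$ be the least $k\geq1$ such that $(k,3)$ bridges $(b_1,b_2)$ over $C$. To the free sequence add edges of length $(\lambda(b_1,b_2),3)$ from $b_1^l$ to $b_2^m$, for all $b_1,b_2\in B$ and $l<m$. By (P), the path distance preserves distances from $C$. A downward step has first coordinate $3$. Hence the first coordinate of $d(b_1^l,b_2^m)$ is unchanged when $l\geq m$. In particular, each level keeps its metric.

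A type consistent along this sequence therefore satisfies \eqref{max}. It also satisfies
\[
d(a,b_2)\leq d(a,b_1)+(\lambda(b_1,b_2),\lambda(b_2,b_1)).
\]
For $b_1\neq b_2$, the last summand is at most $d_1(b_1,b_2/C)$. So the type does not fork, by Theorems \ref{div} and \ref{agree}, and Remark \ref{univ} applies.
\end{example}

\section{Stationary independence relations}\label{sec:sir}

A \textbf{stationary independence relation} \cite{TZ} on a monster model is an invariant symmetric ternary relation $\ind$ such that:
\begin{enumerate}[$(i)$]
\item $A\ind_CBD$ if and only if $A\ind_CB$ and $A\ind_{BC}D$;
\item for all $A,B,C$ there is $A'\equiv_CA$ with $A'\ind_CB$, and $\tp(A'/BC)$ is unique.
\end{enumerate}
Such a relation implies $\ind^f$ \cite[Theorem 4.1]{CT}, so all sets are then extension bases.

In the example below, the elements of one sort decorate a sparse graph, subject to a bound in each neighborhood. This device comes from Mutchnik's $\NSOP_1$ theory without existence \cite{Mu}. Our graph and constraints are different, and are chosen so that free amalgamation is available.

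\subsection{The theory $T_\triangle$}

There are two sorts, a sort $G$ of \textbf{vertices} and a sort $X$. The relations are a graph relation $E$ on $G$, together with $P\seq X\times G$ and $Q\seq X\times G\times G$. For $x\in X$ and $p\in G$, let
\[
S(x,p)=\{b\in G:P(x,b)\wedge E(b,p)\wedge\neg Q(x,b,p)\}.
\]

\begin{definition}
Let $\cK$ be the class of structures satisfying the following.
\begin{itemize}
\item[(K1)] Two distinct vertices have at most one common neighbor, i.e., there are no $4$-cycles.
\item[(K2)] $Q(x,b,p)$ implies $P(x,b)$ and $E(b,p)$. If $\{b,p,q\}$ is a triangle, then $Q(x,b,p)$ and $Q(x,b,q)$ do not both hold.
\item[(K3)] $|S(x,p)|\leq1$ for all $x$ and $p$.
\end{itemize}
Let $j(u,v)$ be the common neighbor of distinct vertices $u,v$, and let $s(x,p)$ be the element of $S(x,p)$, when these exist. A substructure $A\seq B$ is \textbf{closed}, written $A\leq B$, if it is closed under the partial functions $j$ and $s$ of $B$. We write $\cl$ for the associated closure operator.
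\end{definition}

The \textbf{free amalgam} of structures $B$ and $D$ over $C=B\cap D$ is their union, with no new relations.

\begin{lemma}\label{amal}
Suppose $B,D\in\cK$ meet in a common substructure $C\leq D$. Assume that, for each $x\in D\setminus C$, each vertex of $B\setminus C$ has at most one neighbor $b\in C$ with $P(x,b)$. Then the free amalgam $F$ is in $\cK$, and $B\leq F$. Moreover, on pairs from $D$ not contained in $C$, the partial functions $j,s$ of $F$ agree with those of $D$.

In particular, if $C$ is closed in both $B$ and $D$, then both are closed in $F\in\cK$.
\end{lemma}
\begin{proof}
A vertex of $D\setminus C$ has at most one neighbor in $B$. So $B$ is closed under $j$. A $4$-cycle in neither $B$ nor $D$ would have opposite vertices in $D\setminus C$ and $B\setminus C$, with two common neighbors in $C$. So (K1) holds. Every triangle lies in $B$ or $D$, so (K2) holds. We now compute $S(x,p)$ in $F$.
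\begin{itemize}
\item Suppose $x,p\in B$. An element of $S(x,p)$ outside $B$ would force $x,p\in C$, contradicting $C\leq D$. So $S(x,p)$ is as in $B$.
\item Suppose $x,p\in D$ are not both in $C$. Then $S(x,p)$ is as in $D$.
\item Suppose $x\in B\setminus C$ and $p\in D\setminus C$. Then $S(x,p)$ consists of neighbors of $p$ in $C$, of which there is at most one.
\item Suppose $x\in D\setminus C$ and $p\in B\setminus C$. Then $|S(x,p)|\leq1$ by assumption.
\end{itemize}
This proves (K3) and the claims about $s$. The remaining claim about $j$ holds because all neighbors of a vertex of $D\setminus C$ lie in $D$. Finally, if $C\leq B$ then the extra assumption is automatic, and the situation is symmetric.
\end{proof}

So the finite members of $\cK$, with closed embeddings, have a countable Fra\"iss\'e limit $M_0$. Finite subsets of $M_0$ have finite closure. If $A\leq M_0$ and $A\leq A'\in\cK$, with $A'$ finite, then $A'$ embeds in $M_0$ over $A$ with closed image. Let $T_\triangle=\Th(M_0)$, with monster model $\M\in\cK$.

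\begin{lemma}\label{rich}
If $A\leq\M$ and $A\leq A'\in\cK$, with $A'$ small, then $A'$ embeds in $\M$ over $A$ with closed image. Consequently, isomorphisms between small closed subsets of $\M$ are elementary, and $\cl=\dcl=\acl$.
\end{lemma}
\begin{proof}
We must realize the diagram of $A'$ over $A$ so that $j$ and $s$ stay undefined wherever they are undefined in $A'$. This is automatic for pairs from $A$. By compactness, it suffices to treat a finite $Y\seq A'$.

Let $Y'$ be $Y$ together with the values of $j$ on pairs from $Y\cap A$. These values lie in $A$. Let $D$ be obtained from $Y'$ by deleting all relations $P(x,b)$ and $Q(x,b,p)$ with $x\in Y\setminus A$ and $b\in Y'\setminus Y$. This does not change $Y$ and can only shrink the sets $S(x,p)$. So $D\in\cK$, and $C:=Y'\cap A\leq D$.

Consider the following first-order statement. \emph{Any copy of $C$ that contains all common neighbors of pairs from its copy of $Y\cap A$ extends to a copy of $D$. Moreover, this can be done so that $j,s$ stay undefined on those pairs, not contained in $C$, where they are undefined in $D$.}

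This holds in $M_0$. Indeed, apply Lemma \ref{amal} with $B$ the closure of the given copy, and embed the amalgam over $B$ with closed image. So it holds in $\M$, which proves the first claim.

The second claim follows by back-and-forth. Clearly $\cl\seq\dcl$. Free amalgamation over a closed set gives infinitely many conjugates of any element outside it, so $\acl\seq\cl$.
\end{proof}

\subsection{Independence in $T_\triangle$}

\begin{proposition}\label{sir}
$T_\triangle$ has a stationary independence relation.
\end{proposition}
\begin{proof}
Let $A\ind_CB$ mean that $\cl(ABC)$ is the free amalgam of $\cl(AC)$ and $\cl(BC)$ over $\cl(C)$. This is invariant and symmetric. Axiom $(ii)$ follows from Lemmas \ref{amal} and \ref{rich}. For $(i)$, we may assume all sets are closed, with $C\seq A$ and $C\seq B\seq D$.

Suppose $A\ind_CD$. A value of $j$ or $s$ is related to both of its arguments. So if one argument is in $A\setminus C$ and the other is in $B\setminus C$, then the value is in $C$. Thus $A\cup B$ is closed, and both $A\ind_CB$ and $A\ind_BD$ follow.

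Conversely, assume these two statements. Then $A\cup D$ is closed and $A\cap D=C$. A relation in $A\cup D$ that meets $A\setminus C$ avoids $D\setminus B$ by the second statement, and then avoids $B\setminus C$ by the first. So $A\ind_CD$.
\end{proof}

We use the following criterion \cite[Theorem 9.1]{KR}, which builds on \cite{CR}.

\begin{fact}\label{crit}
A theory is $\NSOP_1$ if there is an invariant, symmetric, monotone relation $a\ind^0_Mb$, between tuples over models, such that:
\begin{enumerate}[$(i)$]
\item $a\ind^0_MM$ always holds;
\item if $a\ind^0_Mb$ fails, then it fails for every realization of some formula in $\tp(a/Mb)$;
\item if $a\equiv_Ma'$, $a\ind^0_Mb$, $a'\ind^0_Mc$, and $b\ind^0_Mc$, then there is $a''$ with $a''\equiv_{Mb}a$, $a''\equiv_{Mc}a'$, and $a''\ind^0_Mbc$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{isnsop}
$T_\triangle$ is $\NSOP_1$.
\end{proposition}
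\begin{proof}
Let $a\ind^0_Mb$ mean that $\cl(Ma)\setminus M$ and $\cl(Mb)\setminus M$ are disjoint and not joined by any edge. Only $(ii)$ and $(iii)$ need proof.

For $(ii)$, a failure is witnessed by a term $t$ in $j,s$ over $M$, and some $v\in\cl(Mb)\setminus M$, such that $t(a)\notin M$ and $t(a)$ is equal or adjacent to $v$. In the first case use the formula $t(y)=v$. In the second case, $v$ has at most one neighbor in $M$. Use the formula saying that $t(y)$ is adjacent to $v$ and is not that neighbor.

For $(iii)$, let $A$, $B$, $C$ be the closures of $Ma$, $Mb$, $Mc$. Take copies $D_{AB}$, $D_{AC}$, $D_{BC}$ of $\cl(Mab)$, $\cl(Ma'c)$, $\cl(Mbc)$, identifying $\cl(Ma')$ with $A$, whose pairwise intersections are exactly $A$, $B$, and $C$. Call these the \emph{pieces}, and let $U$ be their union. We will add $Q$-relations, none inside a piece, so that $U\in\cK$ and every piece is closed in $U$. Embedding $U$ over $D_{BC}=\cl(Mbc)$ then gives $a''$.

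\smallskip
\noindent\textit{Step 1: the graph.} A vertex of $D_{AB}\setminus(A\cup B)$ has all of its $D_{BC}$-neighbors in $B$, and similarly for $D_{AC}$. A vertex of $A\setminus M$ has all of its $D_{BC}$-neighbors in $M$. (This will give $a''\ind^0_Mbc$.) In each case there is at most one such neighbor. By symmetry, every piece is closed under common neighbors.

It follows that every triangle lies in a piece. A $4$-cycle would have two edges in the same piece, and so would lie in that piece. Thus (K1) holds.

\smallskip
\noindent\textit{Step 2: the relation $Q$.} Closure adds only vertices, so every $x\in X(U)$ lies in $A\cup B\cup C$. For $x\in M$ we add nothing. By symmetry, it remains to consider $x\in A\setminus M$.

Let $Z$ be the set of vertices in $D_{BC}\setminus(B\cup C)$. Call $(u,p)$ a \emph{flag} if $p\in Z$, $P(x,u)$, and $E(u,p)$. In this case $u\in B\cup C$. Since $B$ and $C$ are closed, each $p\in Z$ belongs to at most two flags. Suppose a flag $(u,p)$ extends to a triangle $\{u,p,q\}$. Then $q$ is unique by (K1). Also $q\in Z$, since otherwise the edge $uq$ would lie in $B$ or in $C$, and then so would $p$.

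Join $p,q\in Z$ when they form a triangle with some $u$ satisfying $P(x,u)$. The resulting graph has maximum degree at most $2$. Its components are paths and cycles, so it has an orientation with all out-degrees at most $1$. Add $Q(x,u,p)$ for every flag $(u,p)$, unless $\{u,p,q\}$ is a triangle for some $q$ with $p\to q$.

\smallskip
\noindent\textit{Step 3: verification.} A triangle $\{u,p,q\}$ with $P(x,u)$ either lies in a piece containing $x$, or is one of the triangles in Step 2, where one of its two flags was exempted. So (K2) holds.

If $x\in A\setminus M$ and $p\in Z$, then $|S(x,p)|\leq1$ by the bound on out-degrees, and no piece contains both $x$ and $p$. Now suppose $x\in M$, or that $x\in A\setminus M$ and $p\notin Z$. Then each $u\in S(x,p)$ lies in a piece together with $x$ and $p$. This is clear for $x\in M$. In the other case, if the edge $up$ lies in $D_{BC}$, then $u,p\in B\cup C$, so the edge lies in $B$ or in $C$.

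Finally, if two pieces contain $x$ and $p$, then they compute the same set $S(x,p)$, because their intersection is closed in both. So (K3) holds, and every piece is closed under $s$.
\end{proof}

\subsection{Forking and dividing in $T_\triangle$}

Call a vertex $b\notin C$ \textbf{isolated over} a closed set $C$ if $Cb$ is closed and no relation in $Cb$ involves $b$. Such vertices exist by Lemma \ref{rich}.

\begin{lemma}\label{forks}
If $b$ is isolated over $C$, then $P(x,b)$ forks over $C$.
\end{lemma}
\begin{proof}
By Lemma \ref{rich}, there is a triangle $\{b,p,q\}$ such that $Cbpq$ is closed and has no further relations outside $C$. By (K2), $P(x,b)$ implies $s(x,p)=b\vee s(x,q)=b$. The set $Cp$ is closed, so $b\notin\acl(Cp)$. Hence $s(x,p)=b$ divides over $C$, and likewise for $q$.
\end{proof}

\begin{lemma}\label{nondiv}
Let $C\seq B$ be closed, and let $b\in B$ be a vertex such that $b\in\dcl(Cp)$ for every neighbor $p\in B$ of $b$. Choose $a\in X\setminus B$ such that $Ba$ is closed and $P(a,b)$ is the only relation in $Ba$ involving $a$. Then $a\ind^d_CB$.
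\end{lemma}
\begin{proof}
Such an $a$ exists by Lemma \ref{rich}. Let $(B^l)$ be $C$-indiscernible, and let $D=\cl(\bigcup_lB^l)$. It suffices to extend $D$ to $Da'\in\cK$ so that each $B^la'$ is closed in $Da'$ and is a copy of $Ba$. Here $D\leq Da'$ is automatic, so Lemma \ref{rich} then applies. If $(b^l)$ is constant, we add only $P(a',b)$. So assume the $b^l$ are distinct.

\smallskip
\noindent\textit{Claim 1}: If $l\neq m$, then no vertex of $B^l$ is equal or adjacent to $b^m$.

\noindent\textit{Proof}: If $p^l=b^m$, then moving $m$ slightly shows that $(b^l)$ is constant. Suppose $E(p^l,b^m)$. For $l'$ near $l$ and $m'$ near $m$, both $p^l$ and $p^{l'}$ are adjacent to $b^m$ and $b^{m'}$. By (K1), $(p^l)$ is constant. So $E(p,b)$ holds and the sequence is $Cp$-indiscernible. Since $b\in\dcl(Cp)$, this again makes $(b^l)$ constant.

\smallskip
Call a vertex \emph{shared} if it is adjacent to at least two of the $b^l$.

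\smallskip
\noindent\textit{Claim 2}: There is no triangle $\{b^l,p,q\}$ with $p$ and $q$ both shared.

\noindent\textit{Proof}: Otherwise $p=j(b^l,b^m)$ and $q=j(b^l,b^n)$, with $l,m,n$ distinct. For $n'$ near $n$, the vertex $j(b^l,b^{n'})$ also forms a triangle with $b^l$ and $p$. So it equals $q$, by (K1). Thus three terms of $(b^l)$ have a common neighbor. By indiscernibility, so do $b^l,b^m,b^n$. Then $p=q$, which is a contradiction.

\smallskip
Now add $P(a',b^l)$ for all $l$, and add $Q(a',b^l,p)$ for every shared neighbor $p$ of $b^l$. Then (K3) is clear, and (K2) is Claim 2. By Claim 1, $B^l$ contains no shared vertex and no other $b^m$, and $S(a',p)\seq\{b^l\}$ for all vertices $p\in B^l$. So $B^la'$ is a closed copy of $Ba$.
\end{proof}

\begin{theorem}\label{nsop}
$T_\triangle$ is $\NSOP_1$ and has a stationary independence relation. Moreover:
\begin{enumerate}[$(a)$]
\item for every set $C$, some complete type over an algebraically closed $B\supseteq C$ forks, but does not divide, over $C$;
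\item there are models $M\prec N$ such that some complete type over $N$ forks, but does not divide, over $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is Propositions \ref{sir} and \ref{isnsop}.

Part $(a)$: Since $\cl=\dcl$, we may assume $C$ is closed. Take $b$ isolated over $C$, and apply Lemmas \ref{forks} and \ref{nondiv} with $B=Cb$.

Part $(b)$: Let $M=M_0\prec\M$, and let $b$ be isolated over $M$. By the same lemmas, it suffices to find a model $N\supseteq Mb$ in which every neighbor $p$ of $b$ satisfies $b\in\cl(Mp)$. That is, $N$ should omit the partial type over $Mb$ expressing ``$E(y,b)$ and $b\notin\cl(My)$''. By the omitting types theorem, it suffices to prove the following: for every finite $C\leq M$ and every neighbor $p$ of $b$, there is $p'\equiv_{Cb}p$ with $b\in\cl(Mp')$.

Let $F$ be the free amalgam of $Mb$ and a copy $D$ of $\cl(Cbp)$ over the closed set $Cb$. Choose $x\in X(M)\setminus C$ with no relations to $C$. Extend $F$ to $F'$ by a path $p=v_0,v_1,v_2,v_3,v_4=b$ with three new vertices, and add $P(x,v_i)$ and $Q(x,v_i,v_{i+1})$ for $i=1,2,3$.

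This creates no triangles or $4$-cycles. All neighbors of $p$ and $b$ in $F$ lie in $D$, where $P(x,\cdot)$ never holds. Hence $S(x,v_{i-1})=\{v_i\}$ for $i=1,2,3$, and $S(x,v_3)=S(x,b)=\emptyset$. For $x'\neq x$, each $S(x',v_i)$ with $1\leq i\leq3$ has at most one element, since $v_i$ has at most one neighbor in $F$. All other sets $S$ are as in $F$. So $F'\in\cK$, and both $Mb$ and $D$ are closed in $F'$.

Embed $F'$ in $\M$ over $Mb$, with closed image, and let $p'$ be the image of $p$. Then $p'\equiv_{Cb}p$ and
\[
b=j\big(p',s(x,s(x,s(x,p')))\big)\in\cl(Mp').\qedhere
\]
\end{proof}

\section{Final Remarks and Questions}\label{sec:q}

The example in Theorem \ref{five} is homogeneous in a finite binary language, but has $\SOP_4$ by Theorem \ref{agree}. On the other hand, $T_\triangle$ is $\NSOP_1$, but it is not $\aleph_0$-categorical, since closures of pairs can be arbitrarily large. We do not know whether these two features can be combined.

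\begin{question}
Does $\ind^f=\ind^d$ hold in every $\aleph_0$-categorical $\NSOP_1$ theory with a stationary independence relation?
\end{question}

For formulas, Theorem \ref{monoid} settles the case of Urysohn monoids, while Example \ref{directed} shows that simplicity is not the right condition in general.

\begin{question}
Is there an algebraic description of the distance quantales $V$ for which forking equals dividing for formulas in $V$-Urysohn theories?
\end{question}

\begin{thebibliography}{99}

\bibitem{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016); arXiv:1505.00454.

\bibitem{CoH} G. Conant, \emph{Forking and dividing in Henson graphs}, Notre Dame J. Form. Log. \textbf{58} (2017); arXiv:1401.1570.

\bibitem{CoN} G. Conant, \emph{Neostability in countable homogeneous metric spaces}, Ann. Pure Appl. Logic \textbf{168} (2017); arXiv:1504.02427.

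\bibitem{CK} G. Conant and A. Kruckman, \emph{Three surprising instances of dividing}, arXiv:2311.00609.

\bibitem{CT} G. Conant and C. Terry, \emph{Model theoretic properties of the Urysohn sphere}, Ann. Pure Appl. Logic \textbf{167} (2016); arXiv:1401.2132.

\bibitem{JMP} E. Jawhari, D. Misane, and M. Pouzet, \emph{Retracts: graphs and ordered sets from the metric point of view}, Contemp. Math. \textbf{57} (1986).

\bibitem{KR} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1702.03894.

\bibitem{Kim} B. Kim, \emph{Forking in simple unstable theories}, J. London Math. Soc. \textbf{57} (1998).

\bibitem{Mu} S. Mutchnik, \emph{An $\NSOP_1$ theory without the existence axiom}, arXiv:2407.13082.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. London Math. Soc. \textbf{87} (2013); arXiv:1109.3811.

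\end{thebibliography}

\end{document}
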